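\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\CO{{\mathcal{O}}}
\def\fa{{\mathfrak{a}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Volume polynomials and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a hyperplane arrangement $\A$ and a quadratic form we attach, by an explicit formula, a homogeneous polynomial $P_\A$. We show that $P_\A$ is the Macaulay dual generator of the Solomon-Terao algebra whenever $\A$ is free. This extends Kostant's description of the coinvariant algebra, and the volume polynomial of a regular nilpotent Hessenberg variety, to all free arrangements.

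For an arbitrary arrangement, $P_\A$ defines a Poincar\'e duality algebra. Its dimension is at most the number of chambers, and $\A$ is free if and only if it is a complete intersection of exactly that dimension. We also express the volume of a manifold with a torus action as a sum of the polynomials $P_\A$, and prove the hard Lefschetz property and the Hodge-Riemann relations for real supersolvable arrangements with suitable inner products.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a regular nilpotent Hessenberg variety can be computed from a hyperplane arrangement (\cite{AHMMS}). The recipe makes sense for any arrangement, although in general no variety is available. This paper constructs the fundamental class that such a variety would have, and uses it to study freeness.

Let $V=\CC^\ell$ and $S=\Sym(V^*)$. By an \textbf{arrangement} we mean a finite list $\A$ of non-zero linear forms on $V$. Proportional forms are allowed, and $\A$ is \textbf{simple} if there are none. A quadratic form $\eta\in S_2$ is \textbf{admissible} for $\A$ if it is non-degenerate on $V$ and on every intersection of the hyperplanes $\ker\alpha$ $(\alpha\in\A)$. For a real arrangement, any inner product is admissible. With $D(\A)$ the logarithmic derivation module, put
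\[
\fa(\A):=\{\theta(\eta)\mid\theta\in D(\A)\},\qquad ST(\A,\eta):=S/\fa(\A).
\]
The ring $ST(\A,\eta)$ is the \textbf{Solomon-Terao algebra} of \cite{AMMN}.

Here is the model for what follows. If $\A$ consists of the positive roots of a Weyl group $W$ and $\eta$ is $W$-invariant, then $ST(\A,\eta)$ is the cohomology ring of the flag variety. By a theorem of Kostant, $\fa(\A)$ consists of the differential operators that kill the product of the positive roots. For a lower ideal $I$ of positive roots, Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} identify $ST(I,\eta)$ with $H^*(\Hess(N,I))$ and obtain its volume polynomial by differentiating Kostant's. This description depends on the surrounding root system, so it does not extend to a general free arrangement.

Our first main theorem removes the root system. We let $f\in S$ act on polynomial functions on $V^*$ as a differential operator $\partial_f$, so that $\partial_\alpha$ is the derivative in the direction $\alpha\in V^*$. We write $\Ann(P)=\{f\in S\mid\partial_fP=0\}$, and $\langle\B\rangle$ for the span of a list $\B$. Orthogonality in $V^*$ is taken with respect to the form dual to $\eta$.

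\begin{theorem}\label{main1}
Let $\eta$ be admissible for an arrangement $\A$. There is a unique family of polynomials $P_\B$ on $V^*$, indexed by the sublists $\B\subset\A$ and homogeneous of degree $|\B|$, such that
\begin{equation}\label{eq:rules}
P_\emptyset=1,\qquad \partial_\alpha P_\B=P_{\B\setminus\alpha}\quad(\alpha\in\B),\qquad \partial_\gamma P_\B=0\quad(\gamma\in\langle\B\rangle^\perp).
\end{equation}
We have $\fa(\A)\subset\Ann(P_\A)$, with equality if and only if $ST(\A,\eta)$ is a Poincar\'e duality algebra. In particular, if $\A$ is free, then
\[
ST(\A,\eta)=S/\Ann(P_\A).
\]
\end{theorem}

We call $P_\A$ the \textbf{volume polynomial} of $\A$. It is given in closed form by \eqref{eq:formula}, which involves only orthogonal projections. Thus the Solomon-Terao algebra of a free arrangement can be written down without knowing a basis of $D(\A)$. The following corollary explains the name.

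\begin{cor}\label{local}
Let a compact torus act with isolated fixed points on a compact oriented manifold $M$ of dimension $2n>0$, and fix an inner product on its Lie algebra. Let $\A_p$ be the list of tangential weights at a fixed point $p$, with signs compatible with the orientation. If $\omega\in H^2(M;\R)$ has an equivariant lift with value $\xi_p$ at $p$, then
\[
\frac1{n!}\int_M\omega^n=\sum_pP_{\A_p}(\xi_p).
\]
In particular, for a lower ideal $I$, the volume of the regular semisimple Hessenberg variety with respect to the class $e(L_{-\lambda})$ is $|W|\,P_I(\lambda)$.
\end{cor}

Now let $\A$ be arbitrary. By Theorem~\ref{main1}, the Poincar\'e duality algebra
\[
H(\A,\eta):=S/\Ann(P_\A)
\]
is a quotient of $ST(\A,\eta)$. Let $\pi(\A,t)$ be the Poincar\'e polynomial of $\A$, so that $\pi(\A,1)$ counts the chambers when $\A$ is real. Our second main theorem is a criterion for freeness which holds in every dimension and needs no tameness assumption.

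\begin{theorem}\label{main2}
Let $\eta$ be admissible for a simple arrangement $\A$. Then
\[
\dim_\CC H(\A,\eta)\le\pi(\A,1).
\]
Moreover, $\A$ is free if and only if equality holds and $H(\A,\eta)$ is a complete intersection.
\end{theorem}

Equality alone does not force freeness. Example~\ref{ex:ER} gives a non-free arrangement whose algebra has exactly one dimension for each of its $370$ chambers.

Finally we consider the hard Lefschetz property and the Hodge-Riemann relations. For ideal arrangements they are deduced in \cite{AHMMS} from K\"ahler geometry. Modular extensions are defined in \S4.

\begin{theorem}\label{main3}
Let $\A$ be a simple arrangement.
\begin{enumerate}
\item If $\ell\le3$, then $H(\A,\eta)$ has the hard Lefschetz property for every admissible $\eta$.
\item If $\A$ is obtained by modular extensions from an ideal arrangement, or from a free arrangement in dimension at most three, then $ST(\A,\eta)$ has the hard Lefschetz property for generic $\eta$.
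\item If $\A$ is obtained from an ideal arrangement by real modular extensions, then the hard Lefschetz property and the Hodge-Riemann relations hold for $ST(\A,\eta)$, for all $\eta$ in a non-empty open set of inner products.
\end{enumerate}
In particular, (2) applies to all supersolvable arrangements, and (3) to all real ones.
\end{theorem}

These results fall short of the main open problems in the subject. We do not prove the hard Lefschetz property for all free arrangements. We do not decide whether Poincar\'e duality of $ST(\A,\eta)$ by itself implies freeness, and we make no claim on Terao's conjecture.

The closest earlier results are as follows. Abe, Maeno, Murai and Numata \cite{AMMN}, and independently Epure and Schulze \cite{ES}, proved that $\A$ is free if and only if $ST(\A,\eta)$ is a complete intersection. That criterion starts from $D(\A)$, whereas Theorem~\ref{main2} starts from one explicit polynomial. Cai, Chen, Zeng and Zhang \cite{CCZZ} study the top degree of $ST(\A,\eta)$, and compare its dimension with $\pi(\A,1)$ by counting critical points. Our proof of Theorem~\ref{main2} also uses critical points, in families as in \cite{CDFV}. For an inner product, $P_\A$ can be expressed through the minimal subtraction of Berline-Vergne \cite{BV} and Guo-Paycha-Zhang \cite{GPZ}, see Remark~\ref{rem:GPZ}. The degeneration used for Theorem~\ref{main3} is in the spirit of Harima and Watanabe's work on free extensions \cite{HW}.

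The paper is arranged as follows. In \S2 we state the known results that we use. In \S3 we construct $P_\A$. In \S4 we embed any arrangement in a free one, and in \S5 we prove Theorem~\ref{main1} and Corollary~\ref{local}. In \S6 we deform the Solomon-Terao algebra, and in \S7 we prove Theorem~\ref{main2}. Theorem~\ref{main3} is proved in \S8.

\section{Preliminaries}

\subsection{Hyperplane arrangements}
A general reference is \cite{OT}. Put $Q_\A=\prod_{\alpha\in\A}\alpha$, and let $m(\alpha)$ be the number of members of $\A$ proportional to $\alpha$. Then
\[
D(\A):=\{\theta\in\Der S\mid\theta(\alpha)\in\alpha^{m(\alpha)}S\text{ for all }\alpha\in\A\}.
\]
Derivations are graded by polynomial degree, and vectors of $V$ are regarded as derivations of degree zero. The arrangement is \textbf{free} if $D(\A)$ is a free $S$-module. It follows from the definition that
\begin{equation}\label{eq:incl}
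(Q_\B/Q_\A)\,D(\A)\subset D(\B)\subset D(\A)\qquad\text{for }\A\subset\B.
\end{equation}

\begin{theorem}[Saito's criterion, \cite{Sa,Z}]\label{Saito}
For homogeneous $\theta_1,\dots,\theta_\ell\in D(\A)$ the following are equivalent: they form a basis; $\det(\theta_i(x_j))$ is a non-zero constant multiple of $Q_\A$; they are $S$-independent and $\sum_i\deg\theta_i=|\A|$.
\end{theorem}

For a simple arrangement, let $D^p(\A)$ consist of the elements of $\bigwedge^p\Der S$ whose contraction with $d\alpha$ is divisible by $\alpha$ for all $\alpha\in\A$. The sum $D^\bullet(\A)$ is stable under exterior multiplication by $D(\A)$, and under contraction with polynomial $1$-forms and with the forms $d\alpha/\alpha$.

\begin{theorem}[{\cite{ST}, see \cite[Theorem 1.4 and Proposition 3.1]{AMMN}}]\label{STformula}
Let $\A$ be simple and $\eta$ admissible. The complex $D^\bullet(\A)$, with contraction by $d\eta$ as differential, has finite dimensional homology, and its Euler characteristic is $\pi(\A,1)$.
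\end{theorem}

\subsection{Poincar\'e duality algebras and complete intersections}\label{sub:PD}
The following facts are standard, see \cite{BH,Lef}. The graded quotients of $S$ with Poincar\'e duality and socle degree $r$ are the algebras $S/\Ann(P)$, where $P\ne0$ is homogeneous of degree $r$. The polynomial $P$ is unique up to a scalar. A surjection between two such algebras of the same socle degree is an isomorphism.

If $f_1,\dots,f_\ell$ are homogeneous of positive degree and $S/(f_1,\dots,f_\ell)$ is Artinian, we call this algebra a \textbf{complete intersection}. It is a Poincar\'e duality algebra of dimension $\prod_i\deg f_i$ and socle degree $\sum_i(\deg f_i-1)$. If $f_i=\sum_jf_{ij}y_j$ for a basis $y_1,\dots,y_\ell$ of $V^*$, then $\det(f_{ij})$ spans the socle.

\begin{lemma}\label{CI}
If $\eta$ is admissible, then $ST(\A,\eta)$ is Artinian. If moreover $\A$ is free, then it is a complete intersection whose socle is spanned by $Q_\A$.
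\end{lemma}

\begin{proof}
For simple arrangements this is in \cite{AMMN}; the following argument allows multiplicities. Given $x\ne0$, let $\B$ be the sublist of forms vanishing at $x$ and let $X$ be their common kernel. As $\eta|_X$ is non-degenerate, some $v\in X$ has $v(\eta)(x)\ne0$. Then $\theta=(Q_\A/Q_\B)v$ lies in $D(\A)$ and $\theta(\eta)(x)\neq0$. This proves the first claim. For a basis $\theta_1,\dots,\theta_\ell$ we have $\theta_i(\eta)=\sum_j\theta_i(x_j)\,\partial\eta/\partial x_j$, so the second claim follows from Theorem~\ref{Saito}.
\end{proof}

\section{The volume polynomial}

Throughout this section $\eta$ is admissible for $\A$. If $\B\subset\A$ has common kernel $X$, then $\langle\B\rangle^\perp=\{v(\eta)\mid v\in X\}$. Hence admissibility says that
\begin{equation}\label{eq:split}
V^*=\langle\B\rangle\oplus\langle\B\rangle^\perp\qquad\text{for all }\B\subset\A.
\end{equation}
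The system \eqref{eq:rules} is overdetermined when $\B$ is linearly dependent. We show that it is nevertheless consistent.

\begin{prop}\label{exist}
There is a unique family of homogeneous polynomials $P_\B$ of degree $|\B|$ satisfying \eqref{eq:rules}.
\end{prop}

\begin{proof}
By \eqref{eq:split}, the rules prescribe all first derivatives of $P_\B$, so uniqueness follows by induction on $|\B|$.

For existence, let $\B\ne\emptyset$ and suppose that the polynomials have been constructed for all proper sublists. Then
\begin{equation}\label{eq:sym}
\partial_\beta P_{\B\setminus\alpha}=\partial_\alpha P_{\B\setminus\beta},\qquad
\partial_\gamma P_{\B\setminus\alpha}=0\qquad(\alpha,\beta\in\B,\ \gamma\in\langle\B\rangle^\perp).
\end{equation}
Indeed, the first identity is trivial if $\alpha$ and $\beta$ are the same member of the list, and otherwise both sides equal $P_{\B\setminus\{\alpha,\beta\}}$.

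Suppose that $\sum_{\alpha\in\B}c_\alpha\alpha=0$ is a non-trivial relation, so that $|\B|\ge2$. Put $R=\sum_\alpha c_\alpha P_{\B\setminus\alpha}$. By \eqref{eq:sym},
\[
\partial_\beta R=\sum_\alpha c_\alpha\partial_\alpha P_{\B\setminus\beta}=0\quad(\beta\in\B),\qquad \partial_\gamma R=0\quad(\gamma\in\langle\B\rangle^\perp).
\]
Since $R$ is homogeneous of positive degree, $R=0$. Therefore there is a linear map $\Gamma$ from $V^*$ to the polynomials of degree $|\B|-1$ which sends each $\alpha\in\B$ to $P_{\B\setminus\alpha}$ and vanishes on $\langle\B\rangle^\perp$. By \eqref{eq:sym} it satisfies $\partial_\xi\Gamma(\xi')=\partial_{\xi'}\Gamma(\xi)$ for all $\xi,\xi'\in V^*$. So $\Gamma$ is a closed $1$-form on $V^*$, and we take $P_\B$ to be its homogeneous primitive.
\end{proof}

Iterating \eqref{eq:rules} gives
\begin{equation}\label{eq:iterate}
\partial_{Q_\A/Q_\B}P_\A=P_\B,\qquad\text{and in particular}\quad\partial_{Q_\A}P_\A=1.
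\end{equation}

For each sublist $\B$ choose a basis $b(\B)\subset\B$ of $\langle\B\rangle$. For $\alpha\in b(\B)$ and $\xi\in V^*$, let $\omega_{\B,\alpha}(\xi)$ be the coefficient of $\alpha$ when the orthogonal projection of $\xi$ to $\langle\B\rangle$ is written in this basis.

\begin{prop}\label{formula}
With $n=|\A|$, we have
\begin{equation}\label{eq:formula}
P_\A=\frac1{n!}\sum\ \prod_{k=1}^n\omega_{\B_k,\alpha_k},
\end{equation}
where the sum is over the chains $\A=\B_n\supset\dots\supset\B_0=\emptyset$ in which $\B_{k-1}=\B_k\setminus\alpha_k$ with $\alpha_k\in b(\B_k)$. In particular, the coefficients of $P_\A$ are regular functions on the Zariski open set of admissible $\eta$.
\end{prop}

\begin{proof}
Euler's identity and \eqref{eq:rules} give $|\B|P_\B=\sum_{\alpha\in b(\B)}\omega_{\B,\alpha}P_{\B\setminus\alpha}$. Now iterate.
\end{proof}

\begin{example}
Let $\alpha,\beta$ be independent unit vectors with inner product $c$, and put $a=(\alpha,\xi)$ and $b=(\beta,\xi)$. Then
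\[
P_{\{\alpha,\beta\}}=\frac{2ab-c(a^2+b^2)}{2(1-c^2)}.
\]
For $c=-1/2$ this is a multiple of $a^2+4ab+b^2$, the polynomial of the Peterson variety of type $A_2$ found in \cite[\S11]{AHMMS}.
\end{example}

\begin{rem}\label{rem:GPZ}
By \eqref{eq:iterate}, $f/Q_\B\mapsto(\partial_fP_\B)(0)$ is a well-defined linear functional on rational functions with poles along $\A$. It evaluates polynomials at the origin, and it kills $h/Q_\B$ when $\B\ne\emptyset$ and $h\in\Sym\langle\B\rangle^\perp$. When $\eta$ is an inner product, it is therefore the evaluation at the origin of the holomorphic part in the sense of \cite{BV,GPZ}. In that language, $P_\A(\xi)$ is the renormalized value of $e^\xi/Q_\A$.
\end{rem}

\section{Modular extensions and free arrangements containing $\A$}

Fix $0\ne v\in V$ and a linear form $z$ with $z(v)=1$. Then $S=S'[z]$, where $S'$ is the coordinate ring of $V/\CC v$. Write $\A=\A'\sqcup\A''$, where $\A'$ consists of the forms vanishing at $v$, and regard $\A'$ as an arrangement in $V/\CC v$. After rescaling,
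\[
Q_{\A''}=\prod_j(z+l_j)^{m_j}
\]
with distinct $l_j\in S'_1$, one of which may be zero. Put $M=1$ if all $m_j$ equal $1$, and $M=|\A''|$ otherwise. We call $\A$ a \textbf{modular extension} of $\A'$ if, for all $i\ne j$, at least $M$ members of $\A'$ are proportional to $l_i-l_j$. The simple arrangements obtained from the empty one by repeated modular extensions are the supersolvable arrangements (\cite{BEZ}).

The next lemma is a form of the freeness of supersolvable arrangements and multiarrangements (\cite{JT,ATW}). We prove it because we need the shape of the basis.

\begin{lemma}\label{ext}
Let $\A$ be a modular extension of $\A'$, and let $\theta'_1,\dots,\theta'_{\ell-1}$ be a homogeneous basis of $D(\A')$. Then $D(\A)$ has a homogeneous basis of the form
\[
\theta'_1+g_1\frac{\partial}{\partial z},\ \dots,\ \theta'_{\ell-1}+g_{\ell-1}\frac{\partial}{\partial z},\ Q_{\A''}\frac{\partial}{\partial z}\qquad(g_i\in S).
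\]
\end{lemma}

\begin{proof}
By Theorem~\ref{Saito} it suffices to find, for each homogeneous $\theta'\in D(\A')$, a homogeneous $g\in S$ of the same degree with
\begin{equation}\label{eq:hermite}
g\equiv-\theta'(l_j)\pmod{(z+l_j)^{m_j}}\qquad\text{for all }j.
\end{equation}
Over the fraction field of $S'$ there is a unique solution $g$ of degree less than $|\A''|$ in $z$. By uniqueness it is homogeneous. We show that its coefficients lie in $S'_\fp$ for every prime $\fp\subset S'$ of height one, which gives $g\in S$.

Since $Q_{\A''}$ is monic in $z$, it is enough to find some solution in $S'_\fp[z]$. Group the indices $j$ according to the class of $l_j$ modulo $\fp$. Moduli from different groups are comaximal in $S'_\fp[z]$, so we may treat each group separately. A group with one element is trivial.

For a larger group, $\fp$ is generated by a linear form $\delta$, and $l_j=l+c_j\delta$ with distinct constants $c_j$. By hypothesis $\theta'(\delta)=\delta^Mh$ for some $h\in S'$. There is $\phi\in\CC[u]$ of degree at most $M$ with $\phi\equiv c_j$ modulo $(u+c_j)^{m_j}$ for all $j$ in the group: take $\phi=-u$ if all $m_j$ equal $1$, and use Hermite interpolation otherwise. Then
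\[
-\theta'(l)-h\,\delta^M\phi\bigl((z+l)/\delta\bigr)
\]
is a polynomial which solves \eqref{eq:hermite} for this group.
\end{proof}

\begin{prop}\label{hull}
Every arrangement is a sublist of a free arrangement.
\end{prop}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Choose any $v\ne0$ and add $M$ copies of each $l_i-l_j$ to $\A'$. By induction, the resulting list is contained in a free arrangement $\B'$ in $V/\CC v$. Then $\B'\sqcup\A''$ is a modular extension of $\B'$, so it is free by Lemma~\ref{ext}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

The first assertion is Proposition~\ref{exist}.

Let $\B$ be a free arrangement for which $\eta$ is admissible. By Lemma~\ref{CI}, there is a unique homogeneous $P$ of degree $|\B|$ with $\Ann(P)=\fa(\B)$ and $\partial_{Q_\B}P=1$. We claim that $P=P_\B$. For $\mathcal C\subset\B$ put
\[
P'_{\mathcal C}:=\partial_{Q_\B/Q_{\mathcal C}}P.
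\]
The first two rules in \eqref{eq:rules} clearly hold for this family. Any $\gamma\in\langle\mathcal C\rangle^\perp$ equals $v(\eta)$ for some $v$ in the common kernel of $\mathcal C$. The derivation $(Q_\B/Q_{\mathcal C})v$ lies in $D(\B)$, so $(Q_\B/Q_{\mathcal C})\gamma\in\Ann(P)$. This is the third rule. The claim follows from uniqueness, and hence
\begin{equation}\label{eq:freecase}
\fa(\B)=\Ann(P_\B)\qquad\text{when $\B$ is free.}
\end{equation}

Now let $\A$ be arbitrary, and choose a free $\B\supset\A$ by Proposition~\ref{hull}. Let $\theta\in D(\A)$. If $\eta$ is admissible for $\B$, then \eqref{eq:incl}, \eqref{eq:iterate} and \eqref{eq:freecase} give
\[
\partial_{\theta(\eta)}P_\A=\partial_{(Q_\B/Q_\A)\theta(\eta)}P_\B=0.
\]
Such $\eta$ are dense among the forms admissible for $\A$, and the left side depends regularly on $\eta$ by Proposition~\ref{formula}. Thus $\fa(\A)\subset\Ann(P_\A)$ for every admissible $\eta$.

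If equality holds, then $ST(\A,\eta)$ is a Poincar\'e duality algebra. For the converse, note that $Q_\A v\in D(\A)$ for all $v\in V$, so $Q_\A$ lies in the socle of $ST(\A,\eta)$. It is non-zero there because $\partial_{Q_\A}P_\A=1$. So if $ST(\A,\eta)$ is a Poincar\'e duality algebra, then its socle degree is $|\A|$, and its surjection onto $H(\A,\eta)$ is an isomorphism. This completes the proof.\qed

\medskip
By \eqref{eq:iterate} and \eqref{eq:freecase} we also have
\begin{equation}\label{eq:colon}
\Ann(P_\A)=\fa(\B):(Q_\B/Q_\A)
\end{equation}
for every free $\B\supset\A$ for which $\eta$ is admissible. In particular this colon ideal does not depend on $\B$. For an ideal arrangement inside a Weyl arrangement, it is the colon ideal used in \cite{AHMMS}.

\begin{proof}[Proof of Corollary~\ref{local}]
Let $\B$ be the concatenation of the lists $\A_p$ and put $c=\int_M\omega^n$. The Atiyah-Bott-Berline-Vergne formula \cite{AB} says that $c=\sum_p\xi_p^n/Q_{\A_p}$, that is,
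\[
c\,Q_\B=\sum_p\xi_p^n\,Q_\B/Q_{\A_p}.
\]
Apply both sides to $P_\B$. By \eqref{eq:iterate} we get
\[
c=\sum_p\partial_{\xi_p}^nP_{\A_p}=n!\sum_pP_{\A_p}(\xi_p).
\]

The fixed points of the regular semisimple Hessenberg variety are indexed by $w\in W$. At $w$, the weights are $-w(I)$ and the equivariant Euler class of $L_{-\lambda}$ is $-w(\lambda)$ (\cite[\S3 and \S5]{AHMMS}). Since $-w$ is an isometry for a $W$-invariant inner product, uniqueness in Proposition~\ref{exist} shows that every term equals $P_I(\lambda)$.
\end{proof}

\section{A deformation of the Solomon-Terao algebra}

In this section $\A$ is simple, $\eta$ is admissible and $n=|\A|$. Fix coordinates $x_1,\dots,x_\ell$ on $V$. Let $\CO$ be the polynomial ring in variables $a_\alpha$ $(\alpha\in\A)$ of degree two and $\lambda_1,\dots,\lambda_\ell$ of degree one. Let $\fm$ be its graded maximal ideal and $K$ its fraction field. Put
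\[
\sigma:=d\eta-\sum_i\lambda_i\,dx_i-\sum_{\alpha\in\A}a_\alpha\frac{d\alpha}{\alpha},
\qquad
T':=(S\otimes\CO)/(\sigma(\theta)\mid\theta\in D(\A)).
\]
Then $T'$ is graded and $T'/\fm T'=ST(\A,\eta)$. So $T'$ is a finite $\CO$-module by Lemma~\ref{CI} and the graded Nakayama lemma.

\begin{lemma}\label{rank}
The element $Q_\A$ is invertible in $T'\otimes_\CO K$, and $T'$ has rank $\pi(\A,1)$ over $\CO$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $V$ over an extension field of $K$, and suppose that the sublist $\B$ of forms vanishing at $x$ is non-empty. Let $y_1,\dots,y_\ell$ be coordinates such that $y_1,\dots,y_r$ is a basis of $\langle\B\rangle$. The derivation
\[
\theta=(Q_\A/Q_\B)\sum_{i\le r}y_i\frac{\partial}{\partial y_i}
\]
lies in $D(\A)$ and vanishes at $x$. Hence
\[
\sigma(\theta)(x)=-(Q_\A/Q_\B)(x)\sum_{\alpha\in\B}a_\alpha\ne0.
\]
This proves the first claim.

Consider the complex $D^\bullet(\A)\otimes\CO$ whose differential is contraction with $\sigma$. Exterior multiplication by $\theta\in D(\A)$ is a null-homotopy for multiplication by $\sigma(\theta)$. So the homology modules are finite over $T'$, and hence over $\CO$. The terms of the complex are flat over $\CO$. It is therefore a perfect complex, and all its fibers have the same Euler characteristic.

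At $\fm$ this number is $\pi(\A,1)$ by Theorem~\ref{STformula}. Over $K$ we may invert $Q_\A$ without changing the homology. We then have the Koszul complex of the $\ell$ coefficients of $\sigma$. These define the finite $K$-algebra $T'\otimes_\CO K$, so the complex is a resolution of it. Thus $\dim_KT'\otimes_\CO K=\pi(\A,1)$.
\end{proof}

Let $T$ be the quotient of $T'$ by its $\CO$-torsion, and write $T=(S\otimes\CO)/J$. Put $\xi_i=\partial\eta/\partial x_i-\lambda_i$, so that $S\otimes\CO=S[\xi,a]$.

\begin{lemma}\label{bigraded}
The ideal $J$ is the intersection of $S[\xi,a]$ with the ideal of $S[Q_\A^{-1}][\xi,a]$ generated by
\begin{equation}\label{eq:crit}
\xi_i-\sum_{\alpha\in\A}a_\alpha\frac{\partial\alpha/\partial x_i}{\alpha}\qquad(1\le i\le\ell).
\end{equation}
In particular, $J$ is homogeneous both for the given grading and for the degree in the variables $(\xi,a)$.
\end{lemma}

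\begin{proof}
The ring $T'[Q_\A^{-1}]$ is defined by \eqref{eq:crit}, so it is a domain. By Lemma~\ref{rank}, $T'\otimes_\CO K$ is a non-zero localization of this domain. Hence the maps from $T'$ to these two rings have the same kernel, namely the $\CO$-torsion. The last assertion holds because the elements \eqref{eq:crit} are homogeneous for both gradings.
\end{proof}

The volume polynomial gives a pairing on $T$, which leads to the following.

\begin{prop}\label{lattice}
Suppose that $\eta$ is admissible for some free $\B\supset\A$. Then $\dim H(\A,\eta)\le\pi(\A,1)$. If equality holds, then $T$ is a free $\CO$-module and $T/\fm T=H(\A,\eta)$.
\end{prop}

\begin{proof}
Put $T_\B=(S\otimes\CO)/(\sigma(\theta)\mid\theta\in D(\B))$, with the same form $\sigma$. This ring is defined by $\ell$ homogeneous equations and $T_\B/\fm T_\B=ST(\B,\eta)$ is Artinian. So $T_\B$ is Cohen-Macaulay and is a finite free $\CO$-module. Lift a homogeneous basis of $ST(\B,\eta)$ containing $Q_\B$ to a basis of $T_\B$, and let $\rho_\B\colon T_\B\to\CO$ be the coefficient of $Q_\B$. Define
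\[
\rho(f):=\rho_\B\bigl(f\,Q_\B/Q_\A\bigr)\qquad(f\in S\otimes\CO).
\]
By \eqref{eq:incl}, $\rho$ factors through $T'$, and hence through $T$. It is $\CO$-linear and homogeneous of degree $-n$. By \eqref{eq:freecase} and \eqref{eq:iterate}, its reduction modulo $\fm$ is $f\mapsto(\partial_fP_\A)(0)$.

Let $e_1,\dots,e_h\in S$ be homogeneous elements which form a basis of $H(\A,\eta)$. The determinant of $(\rho(e_ie_j))$ is a homogeneous element of $\CO$. It is non-zero modulo $\fm$ by Poincar\'e duality, so it is a non-zero constant. Therefore the $e_i$ are $\CO$-independent in $T$, and $T$ is the direct sum of their span and its orthogonal complement for the pairing $\rho(fg)$. Lemma~\ref{rank} now gives $h\le\pi(\A,1)$.

If $h=\pi(\A,1)$, the complement is torsion-free of rank zero, so $T$ is free of rank $h$. Then $T/\fm T$ is a quotient of $S$ of dimension $h$. Its defining ideal is killed by $f\mapsto(\partial_fP_\A)(0)$, so it lies in $\Ann(P_\A)$. Comparing dimensions, we get $T/\fm T=H(\A,\eta)$.
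\end{proof}

\section{Proof of Theorem~\ref{main2}}

Choose a free $\B\supset\A$. The dimension of each graded piece of $H(\A,\eta)$ is the rank of a matrix that depends regularly on $\eta$, so it is largest for generic $\eta$. Generic $\eta$ is admissible for $\B$. Thus Proposition~\ref{lattice} proves the inequality for all admissible $\eta$.

Suppose that $\A$ is free. Then $H(\A,\eta)=ST(\A,\eta)$ is a complete intersection by Theorem~\ref{main1} and Lemma~\ref{CI}. The complex in Theorem~\ref{STformula} is its Koszul resolution, so its dimension is $\pi(\A,1)$.

Conversely, suppose that $H(\A,\eta)$ is a complete intersection of dimension $\pi(\A,1)$. By the inequality, all the ranks above take their generic values at $\eta$. So the graded pieces of $\Ann(P_\A)$ form vector bundles near $\eta$, and $\ell$ homogeneous generators at $\eta$ extend to generators nearby. We may therefore assume that $\eta$ is admissible for $\B$.

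By Proposition~\ref{lattice}, $T$ is flat over $\CO$ and $J/\fm J\cong\Ann(P_\A)$. By Nakayama's lemma and Lemma~\ref{bigraded}, $J$ has $\ell$ generators $f_1,\dots,f_\ell$ which are homogeneous for both gradings.

Take $x\in V$ with $Q_\A(x)\ne0$. By Lemma~\ref{bigraded}, the polynomials $f_i(x,\xi,a)$ generate the same ideal of $\CC[\xi,a]$ as the $\ell$ independent linear forms \eqref{eq:crit}. They are homogeneous in $(\xi,a)$ and there are only $\ell$ of them. Hence they are linear and independent, and we may write
\[
f_i=\sum_jf_{ij}\,\xi_j-\sum_{\alpha\in\A}k_{i\alpha}\,a_\alpha\qquad(f_{ij},k_{i\alpha}\in S).
\]
Put $\theta_i=\sum_jf_{ij}\,\partial/\partial x_j$. Since $f_i$ vanishes modulo \eqref{eq:crit}, comparing the coefficients of $a_\alpha$ gives $\theta_i(\alpha)=k_{i\alpha}\alpha$. Thus $\theta_i\in D(\A)$ and $f_i=\sigma(\theta_i)$.

The $\theta_i$ are homogeneous, and they are independent because the $f_i(x,\xi,a)$ are. Reducing modulo $\fm$ shows that $\theta_1(\eta),\dots,\theta_\ell(\eta)$ generate $\Ann(P_\A)$. The socle degree of this complete intersection is $\sum_i\deg\theta_i$, and it is also $\deg P_\A=|\A|$. So $\A$ is free by Theorem~\ref{Saito}.\qed

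\begin{example}\label{ex:ER}
Let $\A$ consist of the fifteen forms $\sum_{i\in E}x_i$ on $\R^4$, where $\emptyset\ne E\subset\{1,2,3,4\}$. This is the arrangement of Edelman and Reiner, and it has $370$ chambers. It is known that $\A$ is locally free but not free, and that $D(\A)$ is generated by the Euler derivation and four derivations $\theta_1,\dots,\theta_4$ of degree five with one linear relation $\sum_iy_i\theta_i=0$ (see \cite[\S5]{CDFV}). By local freeness, $y_1,\dots,y_4$ is a basis of $V^*$.

Put $f_i=\theta_i(\eta)$. From $\sum_iy_if_i=0$ we get $f=Cy$ for a skew-symmetric $4\times4$ matrix $C$ of quintics. The forms $f_1,\dots,f_4,\Pf C$ are the submaximal Pfaffians of a skew-symmetric $5\times5$ matrix. They generate an ideal of height three, because $S/(\eta,f_1,\dots,f_4)$ is Artinian. By the Buchsbaum-Eisenbud theorem (\cite[\S3.4]{BH}), $S/(\eta,f_1,\dots,f_4,\Pf C)$ is a Poincar\'e duality algebra with Hilbert series
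\[
\frac{(1+q)(1-4q^6+q^7-q^{10}+4q^{11}-q^{17})}{(1-q)^3}.
\]
Its socle degree is $15$ and its dimension is $370$.

Since $y_i\Pf C\in\fa(\A)$ for all $i$, the class of $\Pf C$ lies in the socle of $H(\A,\eta)$. Its degree is $10<15$, so it is zero there. Hence the algebra above is $H(\A,\eta)$, and equality holds in Theorem~\ref{main2} although $\A$ is not free.
\end{example}

\section{Hard Lefschetz property and Hodge-Riemann relations}

Let $A$ be a Poincar\'e duality algebra of socle degree $r$ and let $\omega\in A_1$. We consider the following conditions for all $k\le r/2$.

\medskip\noindent
\textbf{Hard Lefschetz property}. The map $\omega^{r-2k}\colon A_k\to A_{r-k}$ is bijective.

\medskip\noindent
\textbf{Hodge-Riemann relations}. The algebra is real, and for a suitable isomorphism $\int\colon A_r\to\R$ the form $(-1)^k\int\omega^{r-2k}a^2$ is positive definite on $\{a\in A_k\mid\omega^{r-2k+1}a=0\}$.

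\medskip
We say that $A$ has these properties if some $\omega$ does. Both pass from $A$ to its tensor product with a truncated polynomial ring in one variable (see \cite{Lef}). In a family of complete intersections with fixed degrees, the graded pieces form vector bundles. So the first property is Zariski open in such a family, and the two together are open in a real family.

\begin{prop}\label{lift}
Let $\A$ be a modular extension of a free arrangement $\A'$, and let $\eta'$ be admissible for $\A'$. If $ST(\A',\eta')$ has the hard Lefschetz property, then so does $ST(\A,\eta)$ for generic $\eta$. If moreover the data are real, $\eta'$ is positive definite and the Hodge-Riemann relations hold, then both properties hold for $ST(\A,\eta)$ on a non-empty open set of inner products.
\end{prop}

\begin{proof}
With the notation of Lemma~\ref{ext}, let $A(\varepsilon,t)$ be the quotient of $S$ by
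\[
\theta'_i(\eta')+2\varepsilon zg_i\quad(1\le i<\ell),\qquad z\prod_j(z+tl_j)^{m_j}.
\]
The algebra $A(0,0)$ is the tensor product of $ST(\A',\eta')$ with the truncated polynomial ring in $z$ of socle degree $|\A''|$. So it has the required properties, and by openness so does $A(0,t)$ for small $t$. Rescaling $z$ shows that $A(0,t)\cong A(0,1)$ for all $t\ne0$. By openness again, $A(\varepsilon,1)$ is a complete intersection with these properties for small $\varepsilon$.

For $\varepsilon\ne0$ we have $A(\varepsilon,1)=ST(\A,\eta'+\varepsilon z^2)$ by Lemma~\ref{ext}. In the real case, $\eta'+\varepsilon z^2$ is positive definite when $\varepsilon>0$. A last application of openness, now in $\eta$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) Every graded Poincar\'e duality quotient of $\CC[u,v]$ has the hard Lefschetz property (\cite[Proposition 4.4]{HMNW}). This settles $\ell\le2$, and the empty arrangement is trivial. Let $\ell=3$ and $n=|\A|>0$. Since $\A$ is simple, the Euler derivation lies in $D(\A)$, so $\eta\in\Ann(P_\A)$. As $\eta$ is non-degenerate,
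\[
S/(\eta)\cong\bigoplus_{k\ge0}\CC[u,v]_{2k}.
\]
Thus $P_\A$ defines a non-zero functional on $\CC[u,v]_{2n}$. Let $E$ be the corresponding Poincar\'e duality quotient of $\CC[u,v]$. Then $H(\A,\eta)_k=E_{2k}$ for all $k$. If $w$ is a Lefschetz element of $E$, then $w^2$ is one for $H(\A,\eta)$.

(2), (3) For a free arrangement in dimension at most three, the hard Lefschetz property follows from (1) and Theorem~\ref{main1}. For an ideal arrangement with a $W$-invariant inner product, both properties hold by \cite[Theorems 1.1 and 12.1]{AHMMS}. Now apply Proposition~\ref{lift} to each modular extension in turn. For a supersolvable arrangement the induction starts from the empty arrangement, and no geometry is used.
\end{proof}

\end{document}
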